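# Generalized master fields as limits of Poisson monodromies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cébron, Dahlqvist and Gabriel proved that every free planar Markovian holonomy field is the large $N$ limit of $U(N)$-valued planar Markovian holonomy fields. We give a simpler proof. The approximating fields are monodromies of flat bundles over the plane punctured at Poisson points, so they are defined at once on all rectifiable loops. The proof needs no Lévy–Khintchine formula, no braid group, no projective limit and no extension theorem.

## 1 Introduction

The Yang–Mills measure on the plane attaches a random element of $U(N)$ to each loop. As $N$ grows, the normalized traces of these matrices converge to a deterministic limit, the *master field*. This was predicted by Singer [17] and proved by Anshelevich and Sengupta [2] and by Lévy [12]. Lévy [11] and Gabriel [9] placed the Yang–Mills measure in a larger family, the *Markovian holonomy fields*, defined by axioms of invariance and independence. Cébron, Dahlqvist and Gabriel [7] introduced the free counterparts of these fields and proved that each of them is a limit of unitary ones. This is Theorem 2.1 below.

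Their proof, the only one we know, has five stages. An argument adapted from [9] reduces a free field to a free Lévy process. This process is described by the Lévy–Khintchine formula of Bercovici and Voiculescu [4]. It is approximated by Lévy processes on $U(N)$, using Cébron's matrix model [6]. From these, fields are built on planar graphs by means of braid invariance and a projective limit. Finally, Lévy's extension theorem [11] carries the fields and their convergence to rectifiable loops.

The theorem leaves us free to choose the approximating fields, and most of this work disappears with the following choice. Let $\mu_t$ be the law that the free field gives to a triangle of area $t$. Puncture the plane at Poisson points of intensity $m$. Around each puncture, put a uniformly conjugated matrix whose spectral measure is close to $\mu_{1/m}$. The holonomy of a loop is then read from its homotopy class. A triangle of area $t$ contains about $mt$ punctures, so by asymptotic freeness its holonomy has spectral measure close to $\mu_t$. We let $m$ grow slowly with $N$.

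Several ingredients are due to others.

- Poisson monodromies were studied by Lévy [11] for finite groups, and by Gabriel [10] for large symmetric groups. The closest model is that of Sauzedde [16], for a fixed compact Lie group. He uses the same radial basis, proves Lemma 3.5 by braids in the manner of [9], and notes a Yang–Mills limit at high intensity. We deduce that lemma instead from the classical invariance of Haar measure under automorphisms of free groups (see [8]).
- Building matrix models from convolution roots is an idea found in [3, 5, 6].
- Our nested triangles are a polygonal version of the radial lassos of [2].
- Proposition 4.3 and the use of loop erasure to prove it come from Lévy [11, Section 3.3], and the idea of applying it uniformly in $N$ comes from [7]. We give a short complete proof.

Our approximating fields differ from those of [7]. In particular we do not reprove the convergence of the Yang–Mills measure itself. We also leave aside the operator norm characterization of the master field in [7].

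Section 2 contains the definitions, the statements and the classical results that we quote. In Section 3 we compute a free field on affine loops and construct the Poisson fields. Section 4 proves the convergence.

## 2 Definitions and main result

### 2.1 Planar Markovian holonomy fields

Let $\mathsf L_0$ be the set of rectifiable loops of $\mathbb R^2$ based at $0$, up to increasing reparametrization, and let $\ell(l)$ be the length of $l$. We write $l_n\to l$ if $\ell(l_n)\to\ell(l)$ and suitable parametrizations converge uniformly.

The *affine loop* $\langle z_1,\dots,z_n\rangle$ joins $0,z_1,\dots,z_n,0$ by segments. It depends continuously on its vertices. It is *inscribed* in $l$ if the $z_i$ are the positions of $l$ at the times of a subdivision. Inscribed loops converge to $l$ as the mesh of the subdivision tends to $0$.

A map $f$ from loops to a group is *multiplicative* if $f(l_1l_2)=f(l_2)f(l_1)$ and $f(l^{-1})=f(l)^{-1}$. A *domain* is the closed region bounded by a simple loop of $\mathsf L_0$. A homeomorphism of the plane is *admissible* if it is Lipschitz, fixes $0$, and preserves area and orientation.

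**Definition.** A $U(N)$-valued *planar Markovian holonomy field* is a multiplicative map $H$ from $\mathsf L_0$ to the group of $U(N)$-valued random variables, taken up to almost sure equality, with the following properties.

1. *Invariance.* For admissible $\psi$, the families $(H_{\psi(l)})_l$ and $(H_l)_l$ have the same law.
2. *Independence.* If two domains $D_1,D_2$ have disjoint interiors, then $(H_l)_{l\subset D_1}$ and $(H_l)_{l\subset D_2}$ are independent.
3. *Gauge invariance.* For $g\in U(N)$, the families $(gH_lg^{-1})_l$ and $(H_l)_l$ have the same law.

It is *stochastically continuous* if $l_n\to l$ implies $H_{l_n}\to H_l$ in probability.

### 2.2 Free planar Markovian holonomy fields

Let $\mathcal A$ be a unital $*$-algebra with a positive trace $\tau$ such that $\tau(1)=1$. A *word* is a product of letters and of their inverses. The *non-commutative law* of a family of unitaries is the collection of the traces of all words in the family. For one unitary, we identify it with a probability measure on the unit circle.

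**Definition.** A *free planar Markovian holonomy field* is a multiplicative map $h$ from $\mathsf L_0$ to the unitary group of $\mathcal A$ with the following properties.

1. *Invariance.* For admissible $\psi$, the families $(h_{\psi(l)})_l$ and $(h_l)_l$ have the same non-commutative law.
2. *Freeness.* If two domains $D_1,D_2$ have disjoint interiors, then $(h_l)_{l\subset D_1}$ and $(h_l)_{l\subset D_2}$ are free.
3. *Continuity.* If $l_n\to l$, the law of $h_{l_n}$ converges to that of $h_l$.

We use the seminorm $\|a\|=\tau(a^*a)^{1/2}$. It satisfies $|\tau(a)|\le\|a\|$, and $\|uav\|=\|a\|=\|a^*\|$ for unitary $u,v$. Hence words in unitaries, and their traces, are continuous for $\|\cdot\|$. We write $u\equiv v$ if $\|u-v\|=0$. For random matrices we take $\tau=\mathbb E\operatorname{tr}$, where $\operatorname{tr}=\frac1N\operatorname{Tr}$, and then $\mathbb E|\operatorname{tr}A|\le\|A\|$.

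### 2.3 Main results

**Theorem 2.1** ([7, Theorem 2.1]). *Let $h$ be a free planar Markovian holonomy field. There are stochastically continuous $U(N)$-valued planar Markovian holonomy fields $H^{(N)}$, $N\ge1$, such that for every $l\in\mathsf L_0$,*
$$\operatorname{tr}H^{(N)}_l\longrightarrow\tau(h_l)\quad\text{in probability.}$$
*If the invariance of $h$ also holds for orientation-reversing maps, the $H^{(N)}$ can be chosen with the same property.*

By multiplicativity, this is convergence in probability of the whole non-commutative law. Orientation is not mentioned in the axioms of [7], although the fields with drift considered there require it to be preserved. The last sentence of the theorem makes it valid under both readings.

The proof also yields the classification of free fields. Write $\mu\boxtimes\mu'$ for the law of a product of free unitaries with laws $\mu$ and $\mu'$. A *semigroup* is a weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures on the circle with $\mu_0=\delta_1$ and $\mu_s\boxtimes\mu_t=\mu_{s+t}$.

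**Corollary 2.2.** *The non-commutative laws of free planar Markovian holonomy fields are in bijection with semigroups, through Lemma 3.2.*

Semigroups are parametrized by characteristic triplets [4, 6], so this gives [7, Theorem 2.2]. The corollary is not used to prove Theorem 2.1.

Besides elementary topology and probability, we rely on four classical results.

- **Nielsen's theorem** [15]. Two bases of a free group of finite rank are related by finitely many of the following moves: permuting the elements, inverting one, multiplying one by another.
- **Schoenflies' theorem** [13, Chapters 9–10]. A homeomorphism between two Jordan curves, or between two simple arcs, in the plane extends to a homeomorphism of the plane.
- **Voiculescu's theorem** ([18]; see [1, Section 5.4]). Consider finitely many independent finite families of random elements of $U(N)$, each invariant in law under simultaneous conjugation. Suppose that within each family the normalized trace of every word converges in probability to a constant. Then the same holds for their union, and the families are free in the limit.
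- **Rules of freeness** [14, Lectures 5 and 14]. Freeness is associative. Mixed moments of free variables are universal polynomials in their individual moments. For free $a,b$ and $n\ge1$,
$$\tau((ab)^n)=\tau(a)^n\,\tau(b^n)+R_n,\tag{2.1}$$
where $R_1=0$ and $R_n$ is a universal polynomial in the moments of $a$ and in $\tau(b),\dots,\tau(b^{n-1})$.

By (2.1), the first moment of a semigroup turns sums of times into products. It is continuous and bounded by $1$, so
$$\int z\,d\mu_t(z)=e^{-\lambda t}\quad\text{for some }\lambda\in\mathbb C\text{ with }\Re\lambda\ge0.\tag{2.2}$$

## 3 Structure and construction

### 3.1 Free planar Markovian holonomy fields and semigroups

Fix a free planar Markovian holonomy field $h$. We shall compute its law on affine loops by cutting them into triangles. The axioms do not state that $h$ ignores backtracking, so we first check that such cuts are allowed.

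**Lemma 3.1.** *If $l_n\to l$, then $\|h_{l_n}-h_l\|\to0$. Moreover, for $1<i<n$,*
$$h_{\langle z_1,\dots,z_n\rangle}\equiv h_{\langle z_1,\dots,z_i\rangle\langle z_i,\dots,z_n\rangle}.\tag{3.1}$$

*Proof.* Since $l_nl^{-1}\to ll^{-1}$, we have $\|h_{l_n}-h_l\|^2=2-2\Re\,\tau(h_{l_nl^{-1}})\to0$.

By this continuity, we may assume in (3.1) that no two $z_j$ are collinear with $0$. The segment from $0$ to $z_i$ then meets $l=\langle z_1,\dots,z_n\rangle$ in finitely many points. The loops
$$l_s=\langle z_1,\dots,z_i,sz_i,z_i,\dots,z_n\rangle,\qquad 0\le s\le1,$$
interpolate continuously between the two loops in (3.1). It is therefore enough to show that $h_{l_s}\equiv h_{l_{s'}}$ when the segment $J$ from $sz_i$ to $s'z_i$ misses $l$.

Take orthonormal coordinates $(x,y)$ centred at $sz_i$, with $x$-axis $\mathbb Rz_i$. Let $\chi$ be smooth and compactly supported, equal to $1$ near $J$ and to $0$ near $l$. Put $E=xy\chi$. The vector field $(-\partial_yE,\partial_xE)$ is divergence free, tangent to the $x$-axis, and equal to $(-x,y)$ near $J$. Its flow $\psi_t$ is admissible and fixes $l$ pointwise. It sends $l_s$ to itself and $l_{s'}$ to $l_{s+e^{-t}(s'-s)}$. By invariance,
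$$\|h_{l_s}-h_{l_{s'}}\|=\|h_{l_s}-h_{l_{s+e^{-t}(s'-s)}}\|\xrightarrow[t\to\infty]{}0.\qquad\square$$

A *triangle* is a loop $T=\langle a,b\rangle$ with $\det(a,b)>0$. We use the same letter for the domain it bounds, and write $|T|$ for its area. A loop $\langle a,b\rangle$ with $\det(a,b)=0$ is *flat*.

**Lemma 3.2.** *There is a semigroup $(\mu_t)$ such that $h_T$ has law $\mu_{|T|}$ for every triangle $T$. If $l$ is flat, then $h_l\equiv1$.*

*Proof.* The group $SL_2(\mathbb R)$ acts transitively on the triangles of area $t$, so they give a common law $\mu_t$. Dilating a fixed triangle shows that $\mu_t$ is continuous in $t$ and tends to $\mu_0=\delta_1$, the law of the constant loop. A flat loop is a limit of triangles whose areas tend to $0$, which proves the second claim.

Finally, cut a triangle $\langle a,b\rangle$ of area $s+t$ at a point $z$ of its outer side, into triangles of areas $s$ and $t$. By (3.1), $h_{\langle a,b\rangle}\equiv h_{\langle z,b\rangle}h_{\langle a,z\rangle}$, and the two factors are free. $\square$

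Divide the plane by finitely many rays from $0$ into sectors of angle less than $\pi$. In each sector, choose a possibly empty chain $T_1\subsetneq\dots\subsetneq T_k$ of triangles with one side on each bounding ray. We call this a *fan*. Its *cells* are the sets $T_j\setminus T_{j-1}$, and its *cell loops* are the loops $T_jT_{j-1}^{-1}$, where $T_0$ is the constant loop.

**Lemma 3.3.** *For every affine loop $l$ there are a fan, with cell loops $q_1,\dots,q_r$, and a word $w$, both depending only on $l$, such that $h_l\equiv w(h_{q_1},\dots,h_{q_r})$.*

*Proof.* Draw the rays through the nonzero vertices of $l$ and through the nonzero points where two non-parallel edges meet. Add rays until all sectors have angle less than $\pi$. After adding vertices, $l=\langle z_1,\dots,z_n\rangle$ with $n\ge2$, and each edge either lies on a line through $0$ or crosses one sector from side to side.

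By (3.1), we may replace $l$ with $\langle z_1,z_2\rangle\langle z_2,z_3\rangle\cdots\langle z_{n-1},z_n\rangle$. We may then drop the flat factors. Each remaining factor is a triangle spanning a sector, or the inverse of one. Two such triangles in the same sector are nested, because their outer sides do not cross inside it. So these triangles form a fan, and each $h_{T_j}$ is the product of the elements $h_{T_iT_{i-1}^{-1}}=h_{T_{i-1}}^{-1}h_{T_i}$ for $i\le j$. $\square$

**Proposition 3.4.** *Let a fan have cell loops $q_1,\dots,q_r$ and cell areas $t_1,\dots,t_r$. Then $h_{q_1},\dots,h_{q_r}$ are free, with laws $\mu_{t_1},\dots,\mu_{t_r}$.*

*Proof.* Truncate the sectors by a large circle and list them in circular order. Each sector after the first, and the union of its predecessors, are two domains with disjoint interiors. By associativity, the families carried by the different sectors are free. We may thus work in one sector.

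Let $T=\langle a,b\rangle\subset T'=\langle a',b'\rangle$ be consecutive triangles, and put $u=h_T^{-1}h_{T'}$. Since $\langle a',b',b\rangle=T'$, formula (3.1) gives $u\equiv h_{\langle a',b',b,a\rangle}$. Push $a'$ and $b'$ slightly outwards along their rays, then rotate the first of these points very slightly out of the sector. We obtain a triangle $\langle a'',b''\rangle$ which contains $T$ and whose boundary meets $T$ only along the segment from $0$ to $b$. The loop $\langle a'',b'',b,a\rangle$ is simple and bounds the complement of $T$ in this triangle. Its holonomy is therefore free from $(h_l)_{l\subset T}$.

Letting $(a'',b'')\to(a',b')$, we find that $u$ is free from $(h_l)_{l\subset T}$. This family contains the holonomies of the earlier cell loops of the sector, so the freeness claim follows by associativity.

Let $\eta$ be the law of $u$. From $h_{T'}=h_Tu$ we get
$$\mu_{|T|}\boxtimes\eta=\mu_{|T'|}=\mu_{|T|}\boxtimes\mu_{|T'|-|T|}.$$
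The first moment of $\mu_{|T|}$ is nonzero by (2.2). So (2.1) shows, by induction on $n$, that $\eta$ and $\mu_{|T'|-|T|}$ have the same moments. $\square$

### 3.2 Construction

Fix $G=U(N)$ and a conjugation-invariant probability measure $\nu$ on $G$.

#### 3.2.1 With finitely many punctures

Let $P\subset\mathbb R^2\setminus\{0\}$ be finite. For $p\in P$, let $x_p$ be the following loop. It goes straight from $0$ towards $p$, passing to the left of any other point of $P$ on the way, turns once anticlockwise around $p$ on a small circle, and returns the same way. These loops form the usual basis of the fundamental group. More precisely, van Kampen's theorem gives:

- **(R1)** If $C$ is open, convex and contains $0$, then $(x_p)_{p\in P\cap C}$ is a basis of the free group $\pi_1(C\setminus P,0)$.
- **(R2)** A triangle whose boundary avoids $P$ is homotopic to the product of the $x_p$ with $p$ inside it, ordered by increasing angle and, on a common ray, by increasing distance.

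Give the points of $P$ independent *marks* $g_p$ of law $\nu$. Let $\rho_P$ be the multiplicative map on $\pi_1(\mathbb R^2\setminus P,0)$ such that $\rho_P(x_p)=g_p$. We view it as a function of continuous loops avoiding $P$. For $C$ as in (R1), and with the same marks on both sides,
$$\rho_P(l)=\rho_{P\cap C}(l)\qquad\text{if }l\subset C\setminus P.\tag{3.2}$$

**Lemma 3.5.** *Let $\phi$ be an orientation-preserving homeomorphism of the plane fixing $0$. Then $\rho_{\phi(P)}\circ\phi$ has the same law as $\rho_P$. If $\nu$ is invariant under inversion, this also holds when $\phi$ reverses orientation.*

*Proof.* The loops $y_p=\phi^{-1}(x_{\phi(p)})$ form a basis of $\pi_1(\mathbb R^2\setminus P,0)$, on which $\rho_{\phi(P)}\circ\phi$ takes independent values of law $\nu$. We must show that $\rho_P$ does too. In other words, the continuous map
$$\Phi:G^P\to G^P,\qquad(g_p)_p\mapsto(\rho_P(y_p))_p$$
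must preserve $\nu^{\otimes P}$.

Each Nielsen move preserves the Haar measure of $G^P$, so $\Phi$ does. Moreover $y_p$ is conjugate to $x_p$, since both are freely homotopic to a small anticlockwise circle around $p$. Thus $\Phi$ keeps each coordinate in its conjugacy class. It therefore preserves $\prod_pf(g_p)\,dg_p$ for every conjugation-invariant density $f$. By convolution with the uniform measure on a small ball around $1$, the measure $\nu$ is a weak limit of such measures $f\,dg$. The claim follows.

If $\phi$ reverses orientation, apply the same argument to the basis $(y_p^{-1})$. $\square$

#### 3.2.2 With Poisson punctures

Let $\Pi$ be a Poisson process on the plane of constant intensity $m>0$, with independent marks of law $\nu$. A loop $l\in\mathsf L_0$ has Lebesgue measure zero, so it almost surely avoids $\Pi$. We define the *Poisson field* with parameters $(m,\nu)$ by
$$H_l=\rho_{\Pi\cap W}(l),$$
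where $W$ is any bounded open set containing an open disc that is centred at $0$ and contains $l$. By (3.2), the choice of $W$ does not matter. The word representing $l$ is locally constant in the punctures as long as they avoid $l$ and lie on distinct rays. Hence $H_l$ is measurable.

**Proposition 3.6.** *The Poisson field is a stochastically continuous planar Markovian holonomy field. If $\nu$ is invariant under inversion, its invariance extends to orientation-reversing maps.*

*Proof.* Multiplicativity and gauge invariance hold by construction.

*Continuity.* Almost surely $l$ is at positive distance from $\Pi$. If $l_n\to l$, the straight-line homotopy from $l_n$ to $l$ eventually avoids $\Pi$, and then $H_{l_n}=H_l$.

*Invariance.* If $\psi$ preserves area, $\psi(\Pi\cap W)$ has the law of $\Pi\cap\psi(W)$. Given finitely many loops, take $W$ so large that $W$ can be used for these loops and $\psi(W)$ for their images. Then apply Lemma 3.5 conditionally on $\Pi\cap W$.

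*Independence.* Let $D_1,D_2$ be domains with disjoint interiors. Condition on $P=\Pi\cap W$ for a large disc $W$. Almost surely $P$ avoids both boundaries. Put $P_i=P\cap D_i$ and $k_i=\#P_i$.

By Schoenflies' theorem, we can identify $D_i$ with the rectangle $[0,k_i+2]\times[-1,1]$, so that $0$ becomes $(0,0)$ and the points of $P_i$ become $(1,0),\dots,(k_i,0)$. Let $\alpha_i\subset D_i$ be the arc corresponding to $[0,k_i+1]\times\{0\}$. The straight-line homotopy from the identity to
$$(x,y)\mapsto(\min(x,k_i+1),\,\epsilon y),\qquad\epsilon>0,$$
stays in the punctured rectangle. So every loop of $D_i\setminus P$ can be deformed, within $D_i\setminus P$ and with $0$ fixed, into any neighbourhood of $\alpha_i$.

The arcs $\alpha_1$ and $\alpha_2$ meet only at $0$, so their union is a simple arc. Let $\phi$ be a homeomorphism of the plane that maps it onto a segment. Composing with an isometry, we may assume that $\phi$ fixes $0$ and preserves orientation. The segment $\phi(\alpha_i)$ has an open convex neighbourhood that meets $\phi(P)$ only in $\phi(P_i)$. By the deformation above and (3.2),
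$$\rho_{\phi(P)}(\phi(l))=\rho_{\phi(P_i)}(\phi(l))\qquad\text{for all }l\subset D_i\setminus P.$$

For $i=1$ and $i=2$, the right-hand sides use disjoint sets of marks. Apply Lemma 3.5 to $P$, $P_1$ and $P_2$. It shows that, given $P$, the two families $(H_l)_{l\subset D_i}$ are independent, and that the $i$-th has the law of $(\rho_{P_i}(l))_{l\subset D_i}$. This law depends only on $P_i$. Since $P_1$ and $P_2$ are independent, so are the two families. $\square$

The proof of Lemma 3.3 used only multiplicativity, (3.1) and triviality on flat loops. A function of homotopy classes has the last two properties. Hence, with the same fan and the same word,
$$H_l=w(H_{q_1},\dots,H_{q_r})\quad\text{almost surely.}\tag{3.3}$$
Proposition 3.4 has the following counterpart.

**Lemma 3.7.** *Let a fan have cell loops $q_1,\dots,q_r$, and let $n_i$ be the number of punctures in the $i$-th cell. Given $\Pi$, the matrices $H_{q_i}$ are independent, with laws $\nu^{*n_i}$.*

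*Proof.* By (R2), $H_T$ is the product of the marks in the triangle $T$, by decreasing angle. So different sectors use disjoint sets of marks. Let $T\subset T'$ be consecutive triangles of one sector. In the product $H_{T'}$, move the marks of $T$ to the left using $gk=k(k^{-1}gk)$. This gives
$$H_T^{-1}H_{T'}=\prod_{p\in\Pi\cap(T'\setminus T)}k_p^{-1}g_pk_p,$$
where each $k_p$ is a product of marks of $T$. Given the marks of $T$, the factors are independent with law $\nu$. These marks also determine the holonomies of the earlier cell loops of the sector, and the lemma follows. $\square$

## 4 Convergence of Poisson fields toward free planar Markovian holonomy fields

Fix a semigroup $(\mu_t)$, with $\lambda$ as in (2.2). We first choose the parameters.

For integers $N,m\ge1$, choose $A_{N,m}\in U(N)$ whose empirical spectral measure tends to $\mu_{1/m}$ as $N\to\infty$ with $m$ fixed. If $\mu_{1/m}$ is invariant under $z\mapsto\bar z$, choose spectra with this symmetry. Let $\nu_{N,m}$ be the uniform measure on the conjugacy class of $A_{N,m}$.

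Let $g_1,g_2,\dots$ be independent with law $\nu_{N,m}$, and let $u_1,u_2,\dots$ be free unitaries with law $\mu_{1/m}$. Put
$$\varepsilon(N,m)=\max_v\ \mathbb E\big|\operatorname{tr}v(g_1,g_2,\dots)-\tau(v(u_1,u_2,\dots))\big|,$$
where $v$ ranges over words of length at most $m^2$. Up to renaming the letters there are finitely many such words. So Voiculescu's theorem gives $\varepsilon(N,m)\to0$ for each fixed $m$.

Let $m_N$ be the largest $m\le N$ such that $\varepsilon(N,m)\le2/m$. The value $m=1$ always qualifies, and any fixed $m$ qualifies for large $N$. Thus $m_N\to\infty$. **We define $H^{(N)}$ to be the Poisson field with parameters $(m_N,\nu_{N,m_N})$.**

Taking $v$ to be a single letter, and using $|1-e^{-\lambda/m}|\le|\lambda|/m$, we obtain
$$m_N\,|1-\operatorname{tr}A_{N,m_N}|\le2+|\lambda|\qquad\text{for all }N.\tag{4.1}$$

### 4.1 Convergence for affine loops

For a word $w$ in $r$ letters, let $F_w(t_1,\dots,t_r)$ be the trace of $w$ evaluated at free unitaries with laws $\mu_{t_1},\dots,\mu_{t_r}$. This is a polynomial in moments of these laws. So $F_w$ is continuous, and it is bounded by $1$.

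**Proposition 4.1.** *Let a fan have cell loops $q_1,\dots,q_r$ and cell areas $\mathbf t=(t_1,\dots,t_r)$. For every word $w$,*
$$\operatorname{tr}w\big(H^{(N)}_{q_1},\dots,H^{(N)}_{q_r}\big)\longrightarrow F_w(\mathbf t)\quad\text{in }L^1.$$

*Proof.* Write $m=m_N$, and let $\mathbf n=(n_1,\dots,n_r)$ count the punctures in the cells. Each $n_i$ is Poisson with mean $mt_i$, so $\mathbf n/m\to\mathbf t$ in probability.

Replace the $i$-th letter of $w$ with a product of $n_i$ new letters, and call the resulting word $v$. Its length is at most $|w|\sum_in_i$, where $|w|$ is the length of $w$. By Lemma 3.7, given $\Pi$, the matrix in the statement has the law of $v(g_1,g_2,\dots)$. By the semigroup property, $\tau(v(u_1,u_2,\dots))=F_w(\mathbf n/m)$. The $L^1$ distance to be estimated is therefore at most
$$\frac2m+2\,\mathbb P\Big(|w|\sum_in_i>m^2\Big)+\mathbb E\big|F_w(\mathbf n/m)-F_w(\mathbf t)\big|.$$
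All three terms tend to $0$. $\square$

### 4.2 A uniform estimate

Let $H$ be a Poisson field with parameters $(m,\nu)$, and put
$$\omega=\int\operatorname{tr}g\,d\nu(g),\qquad\kappa=m|1-\omega|.$$

Let $c$ be a closed polygonal path with any base point. Set $\delta(c)=\|H_{\gamma c\gamma^{-1}}-1\|$, where $\gamma$ is a polygonal path from $0$ to that point. Changing $\gamma$, or moving the base point along $c$, conjugates the holonomy and leaves $\delta(c)$ unchanged. The triangle inequality gives $\delta(c_1c_2)\le\delta(c_1)+\delta(c_2)$.

Given an orthonormal frame, let $V_1$ and $V_2$ denote the total variations of the two coordinates along a path.

**Lemma 4.2.** *For every closed polygonal path $c$ and every orthonormal frame,*
$$\delta(c)^2\le\tfrac12\,\kappa\,V_1(c)V_2(c).$$

*Proof.* Suppose first that $c$ is simple and encloses an area $t$. Condition on the set $P$ of punctures in a large disc, and let $k$ of them lie inside $c$. An isotopy of the plane fixing $P$ moves a point of $c$ to $0$, and it does not change the conjugacy class of the holonomy. By Schoenflies' theorem, an orientation-preserving homeomorphism fixing $0$ sends the resulting loop to a triangle or to the inverse of one. By Lemma 3.5 and (R2), its holonomy has law $\nu^{*k}$ up to inversion.

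Conjugation invariance gives $\int g\,d\nu=\omega I$. So the conditional mean of the normalized trace is $\omega^k$ or $\bar\omega^k$, and
$$\delta(c)^2=2\,\mathbb E[1-\Re\,\omega^k]\le2\,|1-\omega|\,\mathbb E[k]=2\kappa t.$$
The curve lies in a rectangle with sides $V_1(c)/2$ and $V_2(c)/2$, which gives the bound.

In general, view $c$ as a closed walk in a finite plane graph, and use induction on the number of steps. If the walk repeats no vertex before it closes, then it is simple, or constant, or an edge followed by its reverse. In the last two cases $\delta(c)=0$. Otherwise, after moving the base point, $c=c_1c_2$ for two shorter closed walks. We conclude by the subadditivity of $\delta$ and the Cauchy–Schwarz inequality
$$\sqrt{V_1(c_1)V_2(c_1)}+\sqrt{V_1(c_2)V_2(c_2)}\le\sqrt{V_1(c)V_2(c)}.\qquad\square$$

**Proposition 4.3.** *If $l\in\mathsf L_0$ and $l'$ is inscribed in $l$, then*
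$$\|H_l-H_{l'}\|\le\sqrt{2\kappa}\;\ell(l)^{3/4}\big(\ell(l)-\ell(l')\big)^{1/4}.$$

*Proof.* Suppose first that $l$ is affine. Write $l=\alpha_1\cdots\alpha_k$ and $l'=\sigma_1\cdots\sigma_k$, where $\sigma_j$ is the chord of the arc $\alpha_j$. Put $a_j=\ell(\alpha_j)$ and $d_j=\ell(\sigma_j)$. Replacing the arcs with their chords one at a time gives
$$\|H_l-H_{l'}\|\le\sum_j\delta(\alpha_j\sigma_j^{-1}).$$

Choose a frame whose first axis is parallel to $\sigma_j$ (any frame if $d_j=0$). The triangle inequality, applied to the vectors $(|\Delta x|,|\Delta y|)$ of the edges of $\alpha_j$, gives $V_1(\alpha_j)^2+V_2(\alpha_j)^2\le a_j^2$. Also $V_1(\alpha_j)\ge d_j$. So the closed path $\alpha_j\sigma_j^{-1}$ has $V_1\le2a_j$ and $V_2^2\le a_j^2-d_j^2$. By Lemma 4.2,
$$\delta(\alpha_j\sigma_j^{-1})^4\le\kappa^2a_j^2(a_j^2-d_j^2)\le2\kappa^2a_j^3(a_j-d_j).$$
Take fourth roots and sum over $j$. Hölder's inequality with exponents $4/3$ and $4$ gives the claim.

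For general $l$, refine the subdivision defining $l'$ to obtain inscribed loops $l_n\to l$. Apply the affine case to $l_n$ and $l'$, and pass to the limit by stochastic continuity. $\square$

### 4.3 Proof of Theorem 2.1

Let $(\mu_t)$ be the semigroup of $h$ given by Lemma 3.2, and let $H^{(N)}$ be the associated fields. By Proposition 3.6, they are stochastically continuous planar Markovian holonomy fields.

Let $l'$ be an affine loop, with fan and word given by Lemma 3.3. Proposition 3.4 shows that $\tau(h_{l'})=F_w(\mathbf t)$. By (3.3) and Proposition 4.1, $\operatorname{tr}H^{(N)}_{l'}\to\tau(h_{l'})$ in $L^1$.

Now let $l\in\mathsf L_0$, and let $l'$ be inscribed in $l$. By (4.1), Proposition 4.3 holds for all the $H^{(N)}$ with the same constant $K=\sqrt{4+2|\lambda|}$. Therefore
$$\limsup_{N\to\infty}\mathbb E\big|\operatorname{tr}H^{(N)}_l-\tau(h_l)\big|\le K\,\ell(l)^{3/4}\big(\ell(l)-\ell(l')\big)^{1/4}+|\tau(h_{l'})-\tau(h_l)|.$$
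The right-hand side tends to $0$ as $l'\to l$. This proves the convergence.

Finally, suppose that $h$ is also invariant under orientation-reversing maps. The linear map exchanging $a$ and $b$ preserves area and sends the triangle $\langle a,b\rangle$ to its inverse. So each $\mu_t$ is invariant under $z\mapsto\bar z$. By our choice of spectra, $\nu_{N,m}$ is then invariant under inversion, and the last assertion of Proposition 3.6 applies. $\square$

### 4.4 Proof of Corollary 2.2

The fields $H^{(N)}$ are built from the semigroup alone. So the semigroup determines the law of $h$.

Conversely, start from any semigroup. By (3.3) and Proposition 4.1, $\operatorname{tr}H^{(N)}_l$ converges in $L^1$ to a constant for affine $l$. Proposition 4.3 and (4.1) extend this to every $l\in\mathsf L_0$. Let $h_l$ be the sequence $(H^{(N)}_l)_{N\ge1}$, let $\mathcal A$ be the $*$-algebra spanned by these sequences, and put $\tau=\lim_N\mathbb E\operatorname{tr}$.

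The map $h$ inherits multiplicativity and invariance. Freeness follows from independence and gauge invariance by Voiculescu's theorem. Proposition 4.1, for a fan with one cell, shows that $h_T$ has law $\mu_{|T|}$.

It remains to check continuity. Let $l_n\to l$, with uniformly converging parametrizations. Fix a subdivision, and let $l_n'$ and $l'$ be the corresponding inscribed loops. The vertices of $l_n'$ converge to those of $l'$. Joining corresponding vertices, we bound $\|H^{(N)}_{l_n'}-H^{(N)}_{l'}\|$ by the sum of $\delta$ over a fixed number of quadrilaterals, one for each edge of $l'$. In a frame parallel to that edge, $V_1$ stays bounded and $V_2\to0$. Lemma 4.2 and (4.1) give $\|h_{l_n'}-h_{l'}\|\to0$.

Applying Proposition 4.3 to $l_n$ and to $l$, we get
$$\limsup_{n\to\infty}\|h_{l_n}-h_l\|\le2K\,\ell(l)^{3/4}\big(\ell(l)-\ell(l')\big)^{1/4}.$$
The right-hand side tends to $0$ with the mesh of the subdivision. $\square$
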